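\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\renewcommand{\emph}{\textbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Symmetric sets in subpolynomial time]{Symmetric semi-algebraic sets in subpolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree principle reduces a question about symmetric polynomials of degree $d$ in $n$ variables to $n^{\Theta(d)}$ questions in $d$ variables, and no test set of orbit types does better. We show that for fixed $d$, emptiness, optimization, dimension and the Euler characteristic of the orbit space can nevertheless be handled in time $n^{o(1)}$ times a polynomial in the input length. In particular, nonnegativity of symmetric polynomials is fixed-parameter tractable in the degree. The proof uses the recent subexponential algorithm for tensor networks. We also show that, with $n$ in binary, emptiness is in P up to degree five and NP-complete from degree six on, and that connectivity is PSPACE-complete in large fixed degree.
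\end{abstract}

\maketitle

A \emph{symmetric polynomial} of degree $d$ in $n$ variables is a polynomial in the first $d$ power sums, so the number of its coefficients does not grow with $n$. We will study how the cost of deciding basic questions about such polynomials, and about the real sets that they define, depends on $n$.

The main tool in this area is Timofte's \emph{degree principle} \cite{Tim,Rie}: a nonempty set defined by symmetric polynomials of degree at most $d$ contains a point with at most $d$ distinct coordinates. It is closely tied to the work of Arnold, Givental and Kostov on Vandermonde varieties \cite{Arn,Giv,Kos}. These ideas have led to algorithms for nonnegativity and emptiness \cite{TT,LRSSV}, for the Euler characteristic \cite{BR} and for connectivity \cite{RSV}. The algorithms go through the possible multiplicities of the coordinates. For fixed $d$ they take time polynomial in $n$, with an exponent that grows with $d$.

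Lien and Schabert \cite{LS} asked how many patterns of multiplicities one has to inspect. Using the strata of hyperbolic slices, they showed that the smallest test set of partitions into $d$ parts has order $n^{\lfloor d/2\rfloor-1}$ (Theorem 4.4 and Proposition 4.7 there). So a better test set cannot take $d$ out of the exponent.

We show in Theorem \ref{thm:main} that the exponent can be made to tend to zero. For fixed $d$ and an input of length $L$, one can decide emptiness, minimize a symmetric polynomial exactly, and compute the dimension and the Euler characteristic of the orbit space in deterministic time
\[L^{O_d(1)}\, n^{O_d(1/\sqrt{\log\log n})}.\]
Nonnegativity and real solvability of symmetric equations take time $f(d)(n+L^{c})$ with an absolute constant $c$ (Corollary \ref{cor:fpt}). Emptiness and optimization extend to multisymmetric polynomials (Corollary \ref{cor:multi}).

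The method is to treat the multiplicities as unknowns and to eliminate the coordinates. Each problem then becomes a count of lattice points in semi-algebraic sets of bounded complexity. We obtain these counts from the tensor contraction theorem in OpenAI's refutation of the Exponential Time Hypothesis \cite{OAI}. That theorem comes from a recent preprint. We state it as Theorem \ref{thm:tensor} and do not reprove it, and the running times above depend on it. The networks for multiplication that we need are known \cite{Dir,GV}. That multiplicities carry arithmetic information is also behind the undecidability results of \cite{ABDR,DS}, which concern all $n$ at once.

We then determine how far such improvements can go, without using the contraction theorem. Emptiness can be decided in time polynomial in $L$ and $\log n$ for $d\leq 5$, and for no larger $d$ unless $\mathrm{P}=\mathrm{NP}$ (Theorem \ref{thm:threshold}). Connectivity behaves differently: it needs an exponent linear in $d$, unless every linear space computation can be carried out in subexponential time (Theorem \ref{thm:conn}). Two open questions are stated at the end.

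\section{Preliminaries}

\subsection{Symmetric sets and hyperbolic slices}

Logarithms are to base two and $[n]=\{1,\dots,n\}$. We assume $n>d\geq 2$, since for $n\leq d$ the number of variables is bounded in terms of $d$ and classical methods apply. Let $P_i=\sum_j X_j^i$ and
\[P=(P_1,\dots,P_d):\R^n\to\R^d,\qquad \Pi=P(\R^n).\]
Every symmetric polynomial of degree at most $d$ is of the form $G(P)$ with $\deg G\leq d$.

\begin{definition}
A \emph{symmetric set of degree $d$} is a set $S\subseteq\R^n$ given by a Boolean combination of sign conditions on symmetric polynomials of degree at most $d$ with rational coefficients.
\end{definition}

Thus $S=P^{-1}(Z)$ for a semi-algebraic set $Z\subseteq \R^d$. An input consists of $n$ in binary, the polynomials $G$ with denominators cleared, and the Boolean formula. We write $L$ for its length and count bit operations. A point of $\R^n$ is written down by listing its distinct coordinates, as real algebraic numbers, with their multiplicities.

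We identify the orbit space of the symmetric group with the \emph{Weyl chamber} $\W=\{x_1\leq\dots\leq x_n\}$. The multiplicities of the coordinates of $x\in\W$, read from left to right, form a \emph{composition} $\lambda$ of $n$, whose number of parts is denoted by $\ell(\lambda)$. For $a\in\Pi$ we put $\H(a)=P^{-1}(a)\cap\W$. Passing from roots to coefficients identifies $\H(a)$ with a hyperbolic slice in the sense of \cite{LS}.

\begin{definition}
A composition $\mu$ of length $d$ is \emph{alternate odd} if $\mu_d=\mu_{d-2}=\dots=1$. A composition is \emph{extremal} if it arises from an alternate odd composition of length $d$ by merging neighbouring parts zero or more times.
\end{definition}

\begin{theorem}\label{thm:slices}
Let $a\in\Pi$. Then
\begin{enumerate}
\item $\H(a)$ is compact and contractible,
\item $\H(a)$ has dimension $n-d$ if it contains a point with at least $d$ distinct coordinates, and is a single point otherwise, and
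\item $\H(a)$ contains exactly one point with an extremal composition.
\end{enumerate}
\end{theorem}
\begin{proof}
These results go back to \cite{Arn,Giv,Kos,Meg}. See Lemma 2.7, Proposition 2.9 and Theorem 2.12 of \cite{LS}, applied to the stratum $(1,\dots,1)$. The point in (3) is the maximizer of $P_{d+1}$.
\end{proof}

\subsection{Definable families}

A set is \emph{definable} if it is given by a first-order formula over the ordered field $\R$ with integer coefficients. By Tarski's theorem, a formula without quantifiers for it can be computed. We view a definable set $A\subseteq\R^b\times\R^k$ as a \emph{family} with fibers $A_u\subseteq\R^k$.

The \emph{Euler characteristic} $\chi$ of a semi-algebraic set is the sum of $(-1)^{\dim}$ over the cells of any cell decomposition. It is additive, and it is the usual Euler characteristic on compact sets. If all fibers of a semi-algebraic surjection $X\to Y$ have $\chi=1$, then $\chi(X)=\chi(Y)$. If they all have dimension $j$, then $\dim X=\dim Y+j$, where $\dim\emptyset=-\infty$. See Chapter 4 of \cite{vdD}.

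\begin{lemma}\label{lem:families}
Let $A$ be a definable family.
\begin{enumerate}
\item $A$ is a finite union of definable families whose fibers are connected or empty.
\item The functions $u\mapsto\dim A_u$ and $u\mapsto\chi(A_u)$ take finitely many values and have definable level sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a cylindrical algebraic decomposition adapted to $A$, with the coordinates of $u$ first. The nonempty fibers of a given cell are cells, all of the same dimension.
\end{proof}

\subsection{Tensor networks}

\begin{definition}
A \emph{Boolean tensor network} is a bipartite graph with, at each vertex, a $\{0,1\}$-valued function of one bit per incident edge. Its \emph{contraction} is the number of assignments of bits to the edges for which all these functions equal $1$.
\end{definition}

We give the vertex functions by Boolean circuits, so they can be evaluated in time polynomial in the length of the description.

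\begin{theorem}\label{thm:tensor}
There is a deterministic algorithm that computes the contraction of a Boolean tensor network with at most $s$ vertices, at most $s$ edges, maximum degree at most $\lceil s^{9/10}\rceil$ and description length $D$ in time
\[(s+D)^{O(1)}\,2^{O(s/\sqrt{\log s})}.\]
\end{theorem}
\begin{proof}
See Theorem D.1 of \cite{OAI}. It is restated as Theorem A.1 in \cite{KKN} and as Theorem 4 in \cite{SS}. The contraction is at most $2^s$, so it suffices to compute it modulo $2^{s+1}$.
\end{proof}

\section{Lattice points in definable families}

Throughout this section we fix a definable family $A\subseteq\R^b\times\R^k$. The input is a parameter $u\in\Z^b$ and an integer $n\geq3$, of total length $L$. We write $c$ for an absolute constant and $C$ for constants that can be computed from a formula for $A$. We first shorten the coefficients that describe $A_u$, and then turn the description into a tensor network with $O(\log n)$ edges.

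\begin{lemma}\label{lem:compress}
In time $CL^c$ one can compute a Boolean combination of sign conditions, of size at most $C$, which defines the same subset of $[n]^k$ as $A_u$. Its polynomials have degree at most $C$ and integer coefficients of at most $C\log n$ bits.
\end{lemma}
\begin{proof}
Take a formula without quantifiers for $A$ and substitute $u$. Each of the resulting polynomials has the form $\langle w,\nu(m)\rangle$. Here $\nu(m)$ is the vector of the $M$ monomials in $m$ of degree at most $\delta$, the numbers $M$ and $\delta$ depend only on $A$, and $w\in\Z^M$ has at most $CL$ bits.

Given $w$ and $K$, the algorithm of Frank and Tardos \cite{FT} finds in polynomial time a vector $\bar w\in\Z^M$ with $\|\bar w\|_\infty\leq 2^{4M^3}K^{M(M+2)}$, such that $\langle w,z\rangle$ and $\langle\bar w,z\rangle$ have the same sign for all $z\in\Z^M$ with $\|z\|_1<K$. Take $K=Mn^\delta+1$ and replace $w$ by $\bar w$.
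\end{proof}

\begin{definition}
A \emph{block circuit} is an acyclic circuit in which each wire carries one bit and is read once. A gate may have many incoming and outgoing wires, and computes a function given by a Boolean circuit. A sequence of block circuits indexed by $N$ is \emph{lean} if it can be constructed in time polynomial in $N$, has $O(N)$ wires and gates, and each gate meets $O(\sqrt{N\log N})$ wires.
\end{definition}

\begin{lemma}\label{lem:lean}
Copying, addition, comparison and multiplication of nonnegative $N$-bit integers have lean block circuits.
\end{lemma}

Only multiplication needs an argument. Such networks appear in Section 5.2 of \cite{Dir} for integers and in Lemma 2.2 of \cite{GV} for binary polynomials. For completeness we give a proof in the appendix.

\begin{theorem}\label{thm:count}
The number of points in $A_u\cap[n]^k$ can be computed in time
\[C\big(L^c+n^{C/\sqrt{\log\log n}}\big).\]
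\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:compress}, and write each polynomial as a difference of two polynomials with nonnegative coefficients. Let $m_1,\dots,m_k$ be integers of $\lceil\log(n+1)\rceil$ bits. The condition $m\in A_u\cap[n]^k$ is now tested by a bounded number of the operations in Lemma \ref{lem:lean}, on integers of $N=O(\log n)$ bits. Constants are supplied by one gate per bit. So the test is a lean block circuit with one output bit.

Make each gate a vertex, whose function equals $1$ when the outgoing bits are the correct ones for the incoming bits. Attach to each input wire a vertex with constant function $1$, and to the output wire a vertex that accepts only the bit $1$. Finally, subdivide each edge by a vertex that tests equality. The graph is then bipartite. Since the inputs determine all other wires, the contraction is $|A_u\cap[n]^k|$.

This network has $O(N)$ vertices and edges, maximum degree $O(\sqrt{N\log N})$ and a description of length polynomial in $N$. Hence Theorem \ref{thm:tensor} applies with some $s$ between $\log n$ and $C\log n$, which gives the stated time.
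\end{proof}

\section{Beyond the degree principle}

In the first subsection we express invariants of a symmetric set through definable conditions on compositions of bounded length. In the second we derive the algorithms, and in the third we extend them to other symmetric problems.

\subsection{Multiplicities as unknowns}

Let $Z\subseteq\R^d$ be semi-algebraic and $S=P^{-1}(Z)$. For $\lambda,y\in\R^l$ we put
\[P^\lambda(y)=\Big(\sum_{j=1}^l\lambda_jy_j^i\Big)_{i\in[d]},\qquad
S_\lambda=\{y\in\R^l\mid y_1<\dots<y_l,\ P^\lambda(y)\in Z\}.\]
If $\lambda$ is a composition of $n$, then $S_\lambda$ parametrizes the points of $S\cap\W$ with composition $\lambda$. However, the definition makes sense for real $\lambda$ and does not involve $n$. So if $Z=Z_u$ runs through a definable family, then for each $l$ the sets $S_\lambda$ and $P^\lambda(S_\lambda)$ form definable families with parameter $(u,\lambda)$.

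\begin{lemma}\label{lem:transfer}
With $\lambda$ running through compositions of $n$, we have
\begin{enumerate}
\item $P(S)=\bigcup_{\lambda\text{ extremal}}P^\lambda(S_\lambda)$,
\item $\chi(S\cap\W)=\sum_{\lambda\text{ extremal}}\chi(S_\lambda)$ and
\item $\dim S=\max_{\ell(\lambda)\leq 2d}\big(\dim P^\lambda(S_\lambda)+\delta_\lambda\big)$, where $\delta_\lambda=n-d$ if $\ell(\lambda)\geq d$ and $\delta_\lambda=0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{thm:slices} (3), the maps $P^\lambda$ give a semi-algebraic bijection from the disjoint union of the $S_\lambda$ with $\lambda$ extremal onto $P(S)$. This proves (1). The fibers of $S\cap\W\to P(S)$ are whole slices $\H(a)$, and these have $\chi=1$ by Theorem \ref{thm:slices} (1). Hence $\chi(S\cap\W)=\chi(P(S))$, and (2) follows.

Let $Y\subseteq P(S)$ be the image of the points of $S$ with at least $d$ distinct coordinates. By Theorem \ref{thm:slices} (2),
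\[\dim S=\max\{\dim P(S),\ n-d+\dim Y\}.\]
Given such a point, keep $d$ distinct coordinates fixed. By the degree principle, the other $n-d$ can be replaced by coordinates that take at most $d$ values, without changing $P$. Thus $Y$ is the union of the $P^\lambda(S_\lambda)$ with $d\leq\ell(\lambda)\leq2d$. Together with (1) this gives (3).
\end{proof}

\begin{lemma}\label{lem:extremal}
For each $l\leq d$, there is a definable subset of $\R^l$, independent of $n$, whose positive integer points are the extremal compositions of length $l$.
\end{lemma}
\begin{proof}
A composition $\lambda$ is extremal if and only if $[d]$ can be cut into consecutive nonempty intervals $I_1,\dots,I_l$ such that $\lambda_j\geq|I_j|$ for all $j$, with equality whenever $I_j=\{i\}$ and $i\equiv d \pmod 2$. This is a finite union of systems of linear conditions.
\end{proof}

The next lemma removes the need to bound the number of polynomials.

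\begin{lemma}\label{lem:cells}
For fixed $d$, the set $Z$ of an input can be partitioned in time $L^{O(1)}$ into fibers of finitely many definable families. The families depend only on $d$, and the parameters are integers of $O(L)$ bits.
\end{lemma}
\begin{proof}
Compute a cylindrical algebraic decomposition of $\R^d$ adapted to the input polynomials (Chapter 11 of \cite{BPR}), and keep the cells that lie in $Z$. For fixed $d$ this takes polynomial time, and all projection polynomials have bounded degree and coefficients of $O(L)$ bits. A cell is described by $d$ conditions. The $j$-th condition compares $z_j$ with at most two real roots, of specified ranks, of projection polynomials $Q(z_1,\dots,z_{j-1},T)$. There are finitely many shapes of such a description, and we take the coefficients as parameters.
\end{proof}

\subsection{Subpolynomial algorithms}

\begin{theorem}\label{thm:main}
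For every $d$ there is a deterministic algorithm with running time
\[L^{O_d(1)}\,n^{O_d(1/\sqrt{\log\log n})}\]
which, given a symmetric set $S\subseteq\R^n$ of degree $d$ and a symmetric polynomial $F$ of degree at most $d$,
\begin{enumerate}
\item decides whether $S$ is empty, and finds a point of $S$ if it is not,
\item computes $\inf_S F$ exactly, and finds a minimizer if there is one,
\item computes $\dim S$ and
\item computes $\chi(S\cap\W)$, which is the number of orbits when $S$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
The answers for a disjoint union are obtained from the answers for its pieces. So by Lemma \ref{lem:cells} we may assume that $Z=Z_u$ belongs to a fixed definable family. We include $n$ among the parameters.

By a \emph{query} we mean a use of Theorem \ref{thm:count} to count the compositions of $n$, of a given length at most $2d$, that satisfy a fixed definable condition with parameters of $O(L)$ bits. If the count is positive, we can find such a composition with $O(\log n)$ further queries, by adding bounds on the parts as parameters and bisecting. We will use $O(L)$ queries in all, and polynomial time otherwise.

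(1) By Lemma \ref{lem:transfer} (1), it suffices to search for $\lambda$ of length at most $d$ with $S_\lambda\neq\emptyset$. Once $\lambda$ is known, finding a point of $S_\lambda$ is a problem in at most $d$ variables and takes polynomial time \cite{BPR}.

(2) Write $F=G(P)$ and let $v(\lambda)$ be the infimum of $G$ on $P^\lambda(S_\lambda)$. Then $\inf_SF$ is the least $v(\lambda)$ with $\ell(\lambda)\leq d$. A bounded number of queries detects whether $S$ is empty or some $v(\lambda)$ equals $-\infty$, so assume that neither happens.

The condition $t=v(\lambda)$ is definable in $(u,\lambda,t)$. Fix a formula without quantifiers for it. For given $(u,\lambda)$ it holds for at most one $t$, so this $t$ is a root of a polynomial of the formula that does not vanish identically in $t$. Hence every finite $v(\lambda)$ is a root of a nonzero integer polynomial of bounded degree with coefficients of $O(L)$ bits. By the standard bounds on roots and their separation, applied to products of two such polynomials, these values have size at most $2^{O(L)}$ and distinct values differ by at least $2^{-O(L)}$.

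Bisection with $O(L)$ queries of the form $v(\lambda)\leq t$ therefore yields a rational $t$ such that the least value is the only one that is at most $t$. We find a $\lambda$ with $v(\lambda)\leq t$ and compute $v(\lambda)$ in at most $d$ variables. To find a minimizer, we repeat the search with the additional definable condition that $v(\lambda)$ is attained.

(3) By Lemma \ref{lem:families} (2), the condition $\dim P^\lambda(S_\lambda)=j$ is definable. We make one query for each $j\leq d$ and each length at most $2d$, and apply Lemma \ref{lem:transfer} (3).

(4) By Lemmas \ref{lem:families} (2) and \ref{lem:extremal}, a bounded number of queries gives, for each possible value $j$, the number $N_j$ of extremal compositions with $\chi(S_\lambda)=j$. By Lemma \ref{lem:transfer} (2), the answer is $\sum_j jN_j$.
\end{proof}

For the two classical decision problems, the exponent of $L$ does not depend on $d$ either.

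\begin{corollary}\label{cor:fpt}
There are a computable function $f$ and an absolute constant $c$ such that the following can be decided in time $f(d)(n+L^c)$:
\begin{enumerate}
\item whether a symmetric polynomial of degree at most $d$ is nonnegative on $\R^n$, and
\item whether a system of symmetric equations of degree at most $d$ has a real solution.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) we test the set $\{F<0\}$. In (2) we test the zero set of the sum of the squares, which has degree at most $2d$. In both cases $Z$ lies in a single definable family that can be written down from $d$, so Lemma \ref{lem:cells} is not needed and at most $2d$ queries suffice. They take time $C(L^c+n^{C/\sqrt{\log\log n}})$ with $C$ computable from $d$. The last power of $n$ is at most $n$ once $\log\log n\geq C^2$, and is bounded in terms of $d$ otherwise.
\end{proof}

\begin{remark}
These bounds are asymptotic. The constants in quantifier elimination and in Theorem \ref{thm:tensor} are very large, and we do not claim a practical gain.
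\end{remark}

\subsection{Multisymmetric polynomials and boxes}

A polynomial on $(\R^r)^n$ is \emph{multisymmetric} if it is invariant under permutations of the $n$ rows $x_i\in\R^r$. Let $\phi$ be the vector of the monomials of degree $1$ to $d$ in $r$ variables. Multisymmetric polynomials of degree at most $d$ are polynomials in $\Phi(x)=\sum_i\phi(x_i)$, and we assume that they are given in this form. The following variant of the degree principle of Görlach, Riener and Weisser \cite{GRW} is proved by their method.

\begin{lemma}\label{lem:multi}
For every $x\in(\R^r)^n$ there is a point $y$ with $\Phi(y)=\Phi(x)$ and at most $(2d-1)^r$ distinct rows.
\end{lemma}
\begin{proof}
For $\epsilon>0$, let $y^\epsilon$ minimize $\|\Phi(y)-\Phi(x)\|^2+\epsilon\sum_{i,j}y_{ij}^{2d}$, and put $\rho=\Phi(y^\epsilon)-\Phi(x)$. Every row of $y^\epsilon$ solves the system
\[d\epsilon\, T_j^{2d-1}+\langle\rho,\partial_j\phi(T)\rangle=0,\qquad j\in[r].\]
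The terms of highest degree are the $T_j^{2d-1}$, so there are at most $(2d-1)^r$ solutions. Comparing with $y=x$ shows that $\rho\to0$ as $\epsilon\to0$. Since $\Phi$ contains the sums $\sum_i y_{ij}^2$, the points $y^\epsilon$ stay bounded, and any limit point will do.
\end{proof}

\begin{corollary}\label{cor:multi}
For fixed $d$ and $r$, parts (1) and (2) of Theorem \ref{thm:main} hold for multisymmetric polynomials on $(\R^r)^n$. For $r=1$ they also hold for $S\cap I^n$, where $I$ is an interval with rational or infinite endpoints.
\end{corollary}
\begin{proof}
The proofs of (1) and (2) use only that each value of the power sums is attained at a point with a bounded number of distinct rows. In the definition of $S_\lambda$ we drop the ordering and, in the second case, require $y\in I^l$. The first case then follows from Lemma \ref{lem:multi}.

For $x\in I^n$, put $J=[\min x_i,\max x_i]$ and maximize $P_{d+1}$ on $P^{-1}(P(x))\cap J^n$. If a maximizer had $d+1$ distinct coordinates in the interior of $J$, the Jacobian of $P_1,\dots,P_{d+1}$ in these coordinates would be invertible, and we could increase $P_{d+1}$. So a maximizer has at most $d+2$ distinct coordinates.
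\end{proof}

\section{Limits of the improvement}

Nothing in this section depends on Theorem \ref{thm:tensor}. Recall that $n$ is written in binary, so polynomial time means time polynomial in $\log n$ and in the size of the formula. We first determine the degrees for which emptiness can be decided that fast, and then turn to connectivity.

\subsection{The threshold at degree six}

\begin{theorem}\label{thm:threshold}
For $d\leq5$, one can decide in polynomial time whether a symmetric set of degree $d$ is nonempty. For fixed $d\geq6$ the problem is NP-complete, already for sets of the form $\{F=0\}$ or $\{F<0\}$. In particular, nonnegativity of symmetric sextics is coNP-complete.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:slices} (3), $S$ is nonempty if and only if $P^\mu(\R^d)$ meets $Z$ for some alternate odd $\mu$ of length $d$. For a given $\mu$ this can be checked in polynomial time, so the problem is in NP. If $d\leq5$, then $\mu$ has at most two free parts and is determined by $n$ and one integer $m$. Lemma \ref{lem:cells} and quantifier elimination turn the condition into sign conditions on polynomials of bounded degree in $m$. Isolating their roots shows whether an integer satisfies them.

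For the hardness we use the theorem of Manders and Adleman \cite{MA}: given positive integers $\alpha,\beta,\gamma$, it is NP-complete to decide whether $\alpha\xi^2+\beta\eta=\gamma$ has a solution in nonnegative integers. Put $n=3\gamma+d$ and
\[R=2\alpha P_1^2+\beta(P_2-P_1)-2\gamma,\qquad F=\sum_{i=1}^nX_i^2(X_i^2-1)^2+R^2.\]
If $z\in\{-1,0,1\}^n$ has $\eta$ entries $-1$ and $\xi+\eta$ entries $1$, then $R(z)=2(\alpha\xi^2+\beta\eta-\gamma)$. The sign of $\xi$ does not matter, and any solution has $\xi+2\eta\leq n$. So the sextic $F$ has a real zero if and only if the equation is solvable.

Let $M=6\alpha n+4\beta$ and $\epsilon=1/(16nM^2)$. It remains to show that $F$ has a zero whenever $F-\epsilon$ takes a negative value. Suppose $F(x)<\epsilon$ and let $z\in\{-1,0,1\}^n$ be nearest to $x$. We have $|x_i(x_i^2-1)|\geq|x_i-z_i|/2$, and hence $\|x-z\|_1\leq2\sqrt{n\epsilon}=1/(2M)$. Between $x$ and $z$, the polynomials $P_1$, $P_2$ and $P_1^2$ change by at most $1$, $3$ and $3n$ times this distance. Thus $|R(x)-R(z)|\leq1/2$. Since $|R(x)|<1/4$ and $R(z)$ is an integer, we get $F(z)=0$.
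\end{proof}

\subsection{Connectivity}

\begin{definition}
An instance of $\Conn_d$ consists of $n$, a symmetric polynomial of degree at most $d$ with real zero set $V$, and two rational points $x,x'\in V\cap\W$. It asks whether $x$ and $x'$ lie in the same connected component of $V$. The \emph{connectivity exponent} $\kappa(d)$ is the infimum of all $\kappa\geq0$ such that $\Conn_d$ can be solved in time $n^\kappa L^{O(1)}$.
\end{definition}

Sorting the coordinates is a continuous retraction of $V$ onto $V\cap\W$, so we may ask the question in $V\cap\W$. The map $P:V\cap\W\to P(V)$ is proper and has connected fibers, so we may also ask it for $P(x)$ and $P(x')$ in $P(V)$. We write $\DSPACE(N)$ for the class of languages decidable in deterministic space linear in the length $N$ of the word.

\begin{lemma}\label{lem:upper}
We have $\kappa(d)\leq2d$. Moreover, $\Conn_d$ reduces in polynomial time to a language in $\DSPACE(N)$, by a reduction that produces words of length $O_d(\log n)$.
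\end{lemma}
\begin{proof}
Let $u$ consist of the coefficients of the polynomial and the numerators and denominators of $P(x)$ and $P(x')$. For each length $l\leq d$, split the family $P^\lambda(V_\lambda)$ as in Lemma \ref{lem:families} (1). By Lemma \ref{lem:transfer} (1), this covers $P(V)$ by $O(n^{d})$ connected or empty sets $B_{\lambda,i}$, with $i$ bounded. Add the sets $\{P(x)\}$ and $\{P(x')\}$, and join two sets by an edge if one meets the closure of the other. Since the cover is finite, $P(x)$ and $P(x')$ are connected in $P(V)$ if and only if they are connected in this graph. Adjacency is given by finitely many definable conditions on $(u,\lambda,\lambda')$. Constructing the whole graph gives $\kappa(d)\leq2d$.

By Lemma \ref{lem:compress}, the graph is described by a word of length $N=O(\log n)$, which consists of $n$ and the shortened adjacency conditions. Vertices have names of $O(N)$ bits, and adjacency can be tested in space $O(N)$. Reingold's algorithm \cite{Rei} decides connectivity of undirected graphs in logarithmic space, which here is space $O(N)$.
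\end{proof}

For the lower bound we let paths simulate computations, as in Reif's hardness proof for motion planning \cite{Reif}. In our setting a single coordinate travels between a fixed set of values, and the multiplicities of these values serve as memory.

\begin{definition}
For $Q\in\Z[Y_1,\dots,Y_k]$ and $H\geq1$, the \emph{grid graph} $\Gamma(Q,H)$ has as vertices the zeros of $Q$ in $\{0,\dots,H\}^k$. Two of them are adjacent if they have distance one.
\end{definition}

\begin{lemma}\label{lem:grid}
Fix $Q$ of degree at most six, and let $n=kH+1$. There are a symmetric polynomial $F$ of degree at most $28k$ in $n$ variables, with zero set $V$, and a point $x(y)\in V\cap\W$ for each vertex $y$ of $\Gamma(Q,H)$, such that $x(y)$ and $x(y')$ are connected in $V$ if and only if $y$ and $y'$ are connected in $\Gamma(Q,H)$. Both $F$ and $x(y)$ can be computed in time polynomial in $\log H$.
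\end{lemma}
\begin{proof}
Let $E=\{\pm1,\dots,\pm k\}$ and $\omega(T)=\prod_{j\in E}(T-j)$. Let $\ell_j$, for $j\in E$, be the Lagrange polynomials of $E$, and put $M_{i,j}=\sum_{i'\neq i}\ell_j(X_{i'})$. Define
\[F=\sum_{i=1}^n\omega(X_i)^2\Big(\sum_{i'\neq i}\omega(X_{i'})^2+\sum_{j=1}^k(M_{i,j}+M_{i,-j}-H)^2+Q(M_{i,1},\dots,M_{i,k})^2\Big).\]
This polynomial is symmetric, of degree at most $4k+12(2k-1)$. Writing each sum over $i'\neq i$ as a full sum minus one term expresses $F$ as a fixed polynomial in $n$, $H$ and the power sums.

For a vertex $y$, let $\sigma(y)$ be the multiset with $y_j$ copies of $j$ and $H-y_j$ copies of $-j$, for $j\in[k]$. All terms of $F$ are nonnegative. So $F(x)=0$ if and only if either all coordinates lie in $E$, or exactly one does not and the others form some $\sigma(y)$. Let $\Lambda_y$ be the closed connected curve obtained by adding an arbitrary real number to $\sigma(y)$ and sorting. Then $V\cap\W$ is the union of the curves $\Lambda_y$ and a finite set.

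For $y\neq y'$, the curves $\Lambda_y$ and $\Lambda_{y'}$ meet exactly when $\sigma(y')$ arises from $\sigma(y)$ by changing one element, that is, when $y$ and $y'$ are adjacent. We let $x(y)$ be the point of $\Lambda_y$ at which the added number is $0$.
\end{proof}

A \emph{counter machine} has finitely many states and $g$ counters with values in the nonnegative integers. Each state either halts, or increments a counter and moves to a given state, or branches on whether a counter is zero and decrements it if it is not. A \emph{configuration} $(q,a)$ is a state together with a vector of counter values. The \emph{$H$-bounded configuration graph} is the undirected graph on the configurations with $a\in\{0,\dots,H\}^g$ whose edges are the steps of the machine.

\begin{lemma}\label{lem:counter}
For a counter machine with at most $g$ counters and at most $g$ states, there is a polynomial $Q$ of degree at most six in $O(g)$ variables with the following property. For every $H\geq1$, the vertices of the $H$-bounded configuration graph are represented by explicit vertices of $\Gamma(Q,H)$, and two of them are connected in one graph if and only if they are connected in the other.
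\end{lemma}
\begin{proof}
We may assume that there are exactly $g$ counters. Form a control graph with vertex set $U$ by replacing each transition $\tau$ from a state $q$ to a state $q'$ by a path $q,\tau_1,\tau_2,\tau_3,q'$. We use variables $z\in\Z^U$ and $w\in(\Z^g)^3$, so $w$ holds three copies of the counters. Impose the equations
\[z_i(z_i-1)=0,\qquad\Big(\sum_i z_i-1\Big)\Big(\sum_i z_i-2\Big)=0,\qquad z_iz_j=0,\]
the last for distinct nonadjacent $i,j\in U$. They say that $z=e_i$ for a vertex $i$, or $z=e_i+e_j$ for an edge $ij$.

Next we attach to each $i\in U$ a set $G_i$ of allowed values of $w$. For a state $q$, let $G_q$ be the diagonal $D=\{(a,a,a)\mid a\in\Z^g\}$. If $\tau$ is the branch on which counter $j$ is zero, let each $G_{\tau_i}$ be the part of $D$ with $a_j=0$. If $\tau$ adds $v=\pm e_j$ to the counters, put
\[o_0=(0,0,0),\quad o_1=(v,0,0),\quad o_2=(v,v,0),\quad o_3=(v,v,v)\]
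and $G_{\tau_i}=(D+o_{i-1})\cup(D+o_i)$. Each $G_i$ is cut out by equations of degree at most two, and we impose these equations multiplied by $z_i$. Let $Q$ be the sum of the squares of all our equations, and represent $(q,a)$ by $(e_q,a,a,a)$.

Consider first the graph on all integer zeros of $Q$. A step in $z$ goes between some $e_i$ and some $e_i+e_j$. No two points of one coset of $D$ are adjacent. For $v\neq0$, the cosets of $o_0,o_1,o_2$ are distinct and $o_3\in D$, so for $z=e_i+e_j$ only one coset is allowed. A step in $w$ is therefore possible only at $z=e_{\tau_i}$ with $v\neq0$. There it must go between $(a,a,a)+o_{i-1}$ and $(a,a,a)+o_i$, because $(a',a',a')+o_i-o_{i-1}$ has length one only for $a'=0$.

Hence the graph consists of the vertices $(e_q,a,a,a)$ and of internally disjoint paths, one from $(q,a)$ to $(q',a+v)$ for each transition and each $a\in\Z^g$. For a zero branch we have $v=0$, and only $a$ with $a_j=0$ occur. Such a path lies in the box if and only if both of its ends do. In particular, a decrement of counter $j$ survives only if $a_j\geq1$. So the complete paths in $\Gamma(Q,H)$ are exactly the edges of the $H$-bounded configuration graph.
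\end{proof}

\begin{theorem}\label{thm:conn}
For all sufficiently large $d$, the problem $\Conn_d$ is PSPACE-complete. If
\begin{equation}\label{eq:collapse}
\DSPACE(N)\subseteq\bigcap_{\epsilon>0}\DTIME(2^{\epsilon N}),
\end{equation}
then $\kappa(d)=0$ for all $d$. Otherwise $\kappa(d)=\Theta(d)$ as $d\to\infty$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:upper}, $\Conn_d$ is in PSPACE, $\kappa(d)\leq2d$, and \eqref{eq:collapse} implies $\kappa(d)=0$.

Let $K\in\DSPACE(N)$ be decided by a one-tape machine that uses $O(N)$ cells, and let $h\geq1$. We apply the usual simulation of a tape by counters \cite{Min} piecewise. For $N\geq h$, cut the tape into $h$ segments of length $O(N/h)$. Store each segment as two stacks, one for each side of the head, and store a stack as an integer whose digits in a fixed base are its symbols, all nonzero. With one auxiliary counter, pushing and popping take a bounded number of states. The control remembers the state of the Turing machine and the current segment. Before accepting, the machine empties all counters.

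This gives a counter machine with $O(h)$ counters and states whose counters stay below $2^{O(N/h)}$, with constants that depend only on $K$. The input word is encoded in the initial counters. Let $H$ be at least this bound. The machine is deterministic and the accepting configuration has no successor. So the property of reaching that configuration is the same at both ends of each edge of the $H$-bounded configuration graph. It follows that a word lies in $K$ if and only if its initial configuration is connected to the accepting one.

By Lemmas \ref{lem:counter} and \ref{lem:grid}, there is a constant $C$, depending only on $K$, with the following property. For all fixed $h$ and $d\geq Ch$, the language $K$ reduces in polynomial time to $\Conn_d$, with $n=O_{h,d}(2^{CN/h})$. Here we choose $H\geq d$ to ensure $n>d$.

Taking $h=1$ and for $K$ the true quantified Boolean formulas gives PSPACE-hardness. Taking $h=\lfloor d/C\rfloor$ shows that any $K\in\DSPACE(N)$ can be decided in time
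\[N^{O(1)}\,2^{C(\kappa(d)+1)N/h}.\]
If $\liminf\kappa(d)/d=0$, the coefficient of $N$ in the exponent can be made arbitrarily small, and \eqref{eq:collapse} holds.
\end{proof}

\begin{remark}
The passage through lattice points in Theorem \ref{thm:main} cannot be avoided. In the notation of Lemma \ref{lem:grid}, put $M_j=\sum_i\ell_j(X_i)$ and take $n=kH$. For any $Q$, the symmetric polynomial
\[\sum_i\omega(X_i)^2+\sum_{j=1}^k(M_j+M_{-j}-H)^2+Q(M_1,\dots,M_k)^2\]
has a real zero if and only if $Q$ has a zero in $\{0,\dots,H\}^k$. So subpolynomial algorithms for emptiness in every fixed degree solve bounded Diophantine equations, of fixed degree and dimension, in time $H^{o(1)}L^{O(1)}$.
\end{remark}

\section{Conclusion}

The number of orbit types in a test set does not govern the cost of emptiness, optimization, dimension or the Euler characteristic of the orbit space. Each of these is a sum or an extremum over orbit types, and can be evaluated without listing them. Connectivity depends on how the orbit types fit together, and for it an exponent linear in $d$ is optimal unless \eqref{eq:collapse} holds.

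The Euler characteristic of $S$ itself, and the number of points of a finite $S$, involve the sizes of the orbits. These are multinomial coefficients, which our networks do not compute.

\begin{question}
Can the number of real solutions of a symmetric system of degree $d$, when it is finite, be computed in time $f(d)(n+L)^{O(1)}$?
\end{question}

We have also made no attempt to minimize the degree in Theorem \ref{thm:conn}.

\begin{question}
What is the least $d$ for which $\Conn_d$ is PSPACE-complete?
\end{question}

\appendix

\section{Proof of Lemma \ref{lem:lean}}

Copying, addition and comparison are done bit by bit, with $O(N)$ gates that each meet a bounded number of wires.

For multiplication, assume $N\geq4$ and put $w=\lceil\log N\rceil$ and $t=\lceil\sqrt{N/w}\rceil$. Then $N\leq t^2w=O(N)$ and $tw=O(\sqrt{N\log N})$. Grouping the bits into digits of $w$ bits writes the two factors as $A(2^w,2^{wt})$ and $B(2^w,2^{wt})$. Here $A(U,T)$ and $B(U,T)$ have degree less than $t$ in each variable and coefficients in $[0,2^w)$. The product
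\[AB=\sum_{0\leq i,j\leq 2t-2}c_{ij}U^iT^j\]
has coefficients in $[0,t^24^w)$. Choose a prime $p$ with $t^24^w<p\leq2t^24^w$. It has $O(w)$ bits and can be found in time polynomial in $N$. It suffices to compute the $c_{ij}$ modulo $p$, which we do in three layers.
\begin{enumerate}
\item For each $j<t$, one gate evaluates the coefficients of $T^j$ in $A$ and in $B$ at $U=0,1,\dots,2t-2$.
\item For each of these $2t-1$ points $\xi$, one gate multiplies the univariate polynomials $A(\xi,T)$ and $B(\xi,T)$.
\item For each $j\leq2t-2$, one gate interpolates the coefficient of $T^j$ in $AB$ from its $2t-1$ values. The points are distinct modulo $p$.
\end{enumerate}
There are $O(t)$ gates in these layers, and each reads and writes $O(t)$ residues. So each gate meets $O(tw)$ wires, and there are $O(t^2w)$ wires in all.

The product of the two integers is $\sum c_{ij}2^{w(i+tj)}$, and each value $e=i+tj$ comes from at most two pairs $(i,j)$. For $e=0,\dots,2t^2-1$, one gate adds these coefficients to the incoming carry, outputs the remainder modulo $2^w$ as the $e$-th digit, and passes on the quotient. By induction the carry is at most $2p$, so each of these gates meets $O(w)$ wires. The last carry is zero, because the product is less than $2^{2wt^2}$.

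The total number of wires and gates is $O(t^2w)=O(N)$. All gate functions are computable in polynomial time, so Boolean circuits for them can be constructed in time polynomial in $N$. \qed

\end{document}
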